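# A short proof of the Fahim–Cadambe condition number bound for Chebyshev–Vandermonde matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fahim and Cadambe proved that if any $s$ points are deleted from the $n$-point Chebyshev grid, the Chebyshev–Vandermonde matrix on the remaining points has condition number $O(n^{2s})$ for fixed $s$. We give a short proof of their full bound, for all $s$, by comparing the Lagrange polynomials coefficientwise with a product of geometric series. The proof uses no orthogonality, no quadrature and no estimate of the distances between nodes. It bounds every entry of the inverse matrix and improves their estimate by a factor that is superexponential in $s$. A separate argument shows that the new bound is optimal up to a factor $C^s$, with $C$ absolute.

## 1. The theorem and previous work

Let $T_r$ be the Chebyshev polynomial of degree $r$, defined by either of the equivalent identities

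$$
T_r(\cos\theta)=\cos r\theta,
\qquad
T_r\!\left(\frac{z^{-1}+z}{2}\right)=\frac{z^{-r}+z^{r}}{2}.
$$

The $n$-point Chebyshev grid consists of the zeros of $T_n$. These are the points $\cos\theta_j$, where $\theta_j=(2j-1)\pi/(2n)$ and $1\le j\le n$.

Fix $1\le s\le n-1$ and put $k=n-s$. Delete any $s$ grid points $a_1,\dots,a_s$, let $B$ be the set of the $k$ remaining points, and form the $k\times k$ matrix

$$
G=\bigl(T_r(b)\bigr)_{0\le r<k,\; b\in B}.
$$

Its Frobenius condition number is $\kappa_F(G)=\|G\|_F\|G^{-1}\|_F$, which also bounds its spectral condition number. Let $K(n,s)$ be the maximum of $\kappa_F(G)$ over all choices of deleted points. In coded computing, $G$ is the matrix that the decoder inverts when $s$ of $n$ workers fail.

### Previous results

The main theorem of Fahim and Cadambe [1, Theorem V.1] states that, for all $1\le s\le n-1$,

$$
K(n,s)=O\!\left(k\sqrt{nsk}\,(2n^2)^{s-1}\right). \tag{FC}
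$$

Their proof [1, Appendix B] is the only earlier proof of (FC) that I know. Section 3 compares it with the present one.

There are related results for other node sets. Reichel and Opfer [2] construct node sequences with well-conditioned Chebyshev–Vandermonde matrices. For odd $n$, Ramamoorthy and Tang [3] prove the bound $O(n^{s+5.5})$ for ordinary Vandermonde matrices on $n-s$ of the $n$-th roots of unity. Shah and Urschel [4] determine the exponential rate of ill-conditioning of contiguous square Fourier submatrices. They also treat general Vandermonde-like matrices, but their general theorem does not determine polynomial factors, and so does not give (FC).

### What is new

The main contribution is the proof, in Section 2, of the following stronger form of (FC).

**Theorem 1.** *For every $1\le s\le n-1$ and every choice of deleted points, $G$ is invertible, and every entry of $G^{-1}$ has absolute value at most*

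$$
M=\frac{4^s\,n^{2s-2}}{(2s-1)!}.
$$

*Consequently $K(n,s)\le k^2M$.*

Since $k\le\sqrt{nsk}$, Theorem 1 gives

$$
K(n,s)\le\frac{2^{s+1}}{(2s-1)!}\cdot k\sqrt{nsk}\,(2n^2)^{s-1}.
$$

The first factor is at most $4$ and tends to zero superexponentially. Thus (FC) holds with the absolute constant $4$, uniformly in $n$ and $s$.

The tools are classical: Lagrange's formula, the Joukowski substitution and Cauchy's method of majorants. Gautschi [5] bounded inverse Vandermonde matrices by majorizing the linear factors of the Lagrange polynomials. Here we instead write each Lagrange polynomial as a quotient of $T_n$ and majorize the reciprocals of the few factors that are divided out.

## 2. Proof of Theorem 1

For Laurent series at $z=0$ with finitely many negative powers, write $f\preceq P$ if each coefficient of $f$ is at most, in absolute value, the corresponding coefficient of $P$. By the triangle inequality, $f\preceq P$ and $g\preceq Q$ imply $f\pm g\preceq P+Q$ and $fg\preceq PQ$.

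**Step 1: the rows of the inverse.** For $b\in B$, put

$$
L_b(x)=\frac{T_n(x)}{T_n'(b)(x-b)}\prod_{j=1}^{s}\frac{b-a_j}{x-a_j}
=\frac{T_n(x)}{T_n'(b)}\left(\frac1{x-b}-\frac1{x-a_1}\right)\prod_{j=2}^{s}\frac{b-a_j}{x-a_j}. \tag{1}
$$

The first expression shows that $L_b$ is a polynomial of degree $k-1$, equal to $1$ at $b$ and to $0$ on the rest of $B$. Hence $G$ is invertible, and if $L_b=\sum_{r<k}c_rT_r$, then $(c_0,\dots,c_{k-1})$ is row $b$ of $G^{-1}$.

Also $|T_n'(b)|\ge n$, because $T_n'(\cos\theta)=n\sin n\theta/\sin\theta$, and $\sin n\theta=\pm1$ when $\cos n\theta=0$.

**Step 2: a majorant.** Substitute $x=(z^{-1}+z)/2$. For every real $\theta$, expanding two geometric series gives

$$
\frac1{x-\cos\theta}=\frac{2z}{(1-e^{i\theta}z)(1-e^{-i\theta}z)}\preceq\frac{2z}{(1-z)^2}. \tag{2}
$$

All grid points lie in $[-1,1]$, so (2) applies to them, and $|b-a_j|\le2$. On the right of (1), the bracket and each of the $s-1$ factors after it are therefore $\preceq 4z/(1-z)^2$. Multiplying, we get

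$$
\sum_{r<k}c_r\,\frac{z^{-r}+z^r}{2}
\;\preceq\;\frac{z^{-n}+z^n}{2n}\cdot\frac{4^sz^s}{(1-z)^{2s}}. \tag{3}
$$

**Step 3: one coefficient.** By the binomial series, $z^s(1-z)^{-2s}=\sum_{m\ge s}\binom{m+s-1}{2s-1}z^m$. Compare the coefficients of $z^{-r}$ in (3). On the left this coefficient is $c_r/2$, or $c_0$ if $r=0$. On the right the term $z^n$ contributes nothing. Hence

$$
|c_r|\le\frac{4^s}{n}\binom{n-r+s-1}{2s-1}
\le\frac{4^s}{n}\binom{n+s-1}{2s-1}
=\frac{4^s}{(2s-1)!}\prod_{j=1}^{s-1}(n^2-j^2)\le M .
$$

Thus $\|G^{-1}\|_F\le kM$. The entries of $G$ are cosines, so $\|G\|_F\le k$, and $\kappa_F(G)\le k^2M$. $\square$

**Remark.** One of the decoders in [1] uses the matrix $\widetilde G$ obtained by replacing $T_0$ with $T_0/\sqrt2$. This multiplies $c_0$ by $\sqrt2$ and leaves the other coefficients unchanged. Step 3 in fact gives $|c_0|\le M/2$, so Theorem 1 holds for $\widetilde G$ with the same constants.

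## 3. Comparison with the original proof

The proof in [1] has five stages.

1. It identifies the rows of $G^{-1}$ with the Chebyshev coefficients of the Lagrange polynomials.
2. It uses orthogonality to express $\|G^{-1}\|_F^2$ through weighted integrals of their squares.
3. It converts the integrals to sums over the full grid, using Gauss quadrature and the fact that the Chebyshev quadrature weights are equal.
4. It evaluates the Lagrange polynomials at the deleted points, by completing two products over the grid and applying the formula for $T_n'$.
5. It bounds the resulting quotients, using lower bounds for $\sin\theta_j$ and for the smallest gap in the grid.

The present proof keeps stage 1 and the formula for $T_n'$, both derived in Step 1. The majorant (2) replaces the rest. We never divide by the distance between two nodes, so their spacing need not be estimated. We read off the coefficients directly, so there is no passage from coefficients to integrals to point values.

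The partial fraction in (1) is what gives the right exponent. It merges two of the $s+1$ reciprocals into a single factor. Majorizing all $s+1$ separately would lose a factor of order $n^2$ for fixed $s$.

## 4. Sharpness

This section is not needed for (FC). It shows how little the majorant loses.

**Theorem 2.** *For all $1\le s\le n-1$,*

$$
\frac1{16}\left(\frac{n}{\pi s}\right)^{2s}\le K(n,s)\le k^2M\le 2s\left(\frac{en}{s}\right)^{2s}.
$$

In particular, $K(n,s)=\Theta(n^{2s})$ for each fixed $s$. Over the whole range of $s$, the quantity $K(n,s)^{1/(2s)}$ lies between two absolute positive multiples of $n/s$.

*Proof.* The upper bounds follow from Theorem 1, $k\le n$ and $(2s)!\ge(2s/e)^{2s}$.

If $s>n/3$, the lower bound is less than $1$ and is therefore trivial. Assume $s\le n/3$, and delete the points $a_j=\cos\theta_j$ for $1\le j\le s$. For these indices $\theta_j<\pi s/n\le\pi/3$, so

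$$
a_j\ge\frac12,\qquad 0<1-a_j\le\frac12\left(\frac{\pi s}{n}\right)^2 .
$$

Let $m=\lceil n/2\rceil$. The grid points $b_l=-\cos\theta_l$, for $1\le l\le m$, are nonpositive and hence belong to $B$. Evaluate the first expression in (1) at $x=1$. Since $T_n(1)=1$ and $\sin\theta_l/(1+\cos\theta_l)=\tan(\theta_l/2)\ge\theta_l/2$, we obtain

$$
|L_{b_l}(1)|=\frac{\sin\theta_l}{n(1+\cos\theta_l)}\prod_{j=1}^s\frac{a_j-b_l}{1-a_j}
\ge\frac{\theta_l}{2n}\left(\frac{n}{\pi s}\right)^{2s}.
$$

Because $T_r(1)=1$ for all $r$, the number $L_b(1)$ is the sum of row $b$ of $G^{-1}$. Also $\sum_{l\le m}\theta_l=\pi m^2/(2n)\ge\pi n/8$. Applying Cauchy–Schwarz to the $k^2$ entries of $G^{-1}$ gives

$$
k\,\|G^{-1}\|_F\ge\sum_{b\in B}|L_b(1)|\ge\frac{\pi}{16}\left(\frac{n}{\pi s}\right)^{2s}. \tag{4}
$$

It remains to bound $\|G\|_F$ from below. The identity $T_{2r}=2T_r^2-1$ gives

$$
T_r(b)^2+T_{2r}(b)^2=\left(2T_r(b)^2-\frac34\right)^2+\frac7{16}\ge\frac7{16}.
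$$

Sum this over $b\in B$ and over the $\lceil k/2\rceil$ integers $0\le r<k/2$. Each squared entry of $G$ occurs at most twice, so $2\|G\|_F^2\ge7k^2/32$, that is, $\|G\|_F\ge\sqrt7\,k/8$. Combining this with (4) and $\pi\sqrt7>8$ proves the lower bound. $\square$
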